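\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,xspace,times}
\usepackage[margin=1in]{geometry}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\bigo}{\mathcal{O}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\II}{\mathbf{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\RR}{\textsc{Rotor-Router}\xspace}

\title{Logarithmic Discrepancy for Deterministic Load-Balancing Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study deterministic diffusion of indivisible tokens on a $d$-regular network with $n$ nodes. The quality of a token distribution is its discrepancy, the largest load minus the smallest.

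Berenbrink, Klasing, Kosowski, Mallmann-Trenn and Uznański (2014) introduced cumulatively fair balancers, a class that includes the \RR. With at least $d$ self-loops per node, they proved a discrepancy of $\bigo(d\min\{\sqrt{\log n/\mu},\sqrt n\})$ within the balancing time of continuous diffusion, where $\mu$ is the spectral gap. They asked whether $\sqrt n$ can be replaced by a polylogarithmic term.

We show that it can. For the same class and the same running time, the discrepancy is $\bigo(d\sqrt{\log n\cdot\log(2/\mu)})$, which is $\bigo(d\log n)$ on every graph. The bound $\bigo(d\log n)$ is optimal: we construct a cumulatively fair balancer whose discrepancy is $\Omega(d\log(n/d))$ forever. For the \RR we remove the spectral gap altogether and prove a discrepancy of $\bigo(d\sqrt{\log n})$. We also determine, up to a logarithmic factor, how the worst-case discrepancy depends on the number of self-loops. The upper bounds rest on an entropy estimate for the distance between consecutive distributions of a lazy random walk.
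\end{abstract}

\section{Introduction}

This paper is about \emph{diffusion-based load balancing}. Processors are the nodes of a $d$-regular graph $G$, and each holds some tokens. In every synchronous step a node may pass tokens to all of its neighbors. The aim is to make the \emph{discrepancy}, the gap between the largest and the smallest load, small in few steps.

If load is divisible, each node can send the same fixed fraction of its load to every neighbor. The load then evolves like the distribution of a random walk, and an initial discrepancy of $K$ falls to a constant in $T=\bigo(\log(Kn)/\mu)$ steps, where $\mu$ is the spectral gap. If tokens are indivisible, the flows must be rounded, and rounding errors can accumulate. Rabani, Sinclair and Wanka~\cite{RSW98} showed that arbitrary rounding up or down (\emph{round-fairness}) gives discrepancy $\bigo(d\log n/\mu)$ after $\bigo(T)$ steps.

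Berenbrink, Klasing, Kosowski, Mallmann-Trenn and Uznański~\cite{BKKMU} showed that it helps if each node keeps the \emph{total} numbers of tokens sent to its neighbors nearly equal. For these \emph{cumulatively fair} balancers, with at least $d$ self-loops per node, their Theorem~2.3 gives discrepancy $\bigo(d\min\{\sqrt{\log n/\mu},\sqrt n\})$ after $\bigo(T)$ steps. On slowly mixing graphs this is polynomial in $n$, and they asked for a polylogarithmic bound. To our knowledge theirs has remained the best bound on general regular graphs, both for the class and for the \RR.

\subsection{Our Contribution}

We answer this question and find the worst-case order of the discrepancy of the class. Table~\ref{tab} compares the bounds. Throughout, $d^\circ$ is the number of self-loops per node and $d^+=d+d^\circ$.

\begin{table}[h]
\centering\small
\begin{tabular}{lll}
\toprule
Algorithm & Discrepancy after $\bigo(T)$ steps & Ref.\\
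\midrule
Arbitrary rounding & $\bigo(d\log n/\mu)$ & \cite{RSW98}\\
Randomized rounding & $\bigo(\sqrt{d\log n})$ w.h.p. & \cite{SS12,Shi18}\\
Simulating continuous diffusion (may give negative load) & $\bigo(d)$ & \cite{ABS12}\\
Cumulatively fair balancers, including \RR & $\bigo(d\min\{\sqrt{\log n/\mu},\sqrt n\})$ & \cite{BKKMU}\\
\midrule
Cumulatively fair balancers & $\bigo(d\sqrt{\log n\cdot\log(2/\mu)})$ & Thm~\ref{thm:main}\\
\quad\textbullet\ on every graph & $\bigo(d\log n)$ & Thm~\ref{thm:main}\\
\quad\textbullet\ in the worst case & $\Omega(d\log(n/d))$ & Thm~\ref{thm:lowlog}\\
\RR, bounded-error diffusion & $\bigo(d\sqrt{\log n})$ & Thm~\ref{thm:rotor}\\
\bottomrule
\end{tabular}
\caption{Diffusion on $d$-regular graphs, with a constant fairness parameter. The bounds from \cite{BKKMU} and from this paper are shown for $d^\circ\ge d$.}\label{tab}
\end{table}

\paragraph{Cumulatively fair balancers.}
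Theorem~\ref{thm:main} replaces $1/\mu$ by $\log(2/\mu)$ and $\sqrt n$ by $\log n$ in the bound of~\cite{BKKMU}, with no new assumption. Theorem~\ref{thm:lowlog} shows that $\bigo(d\log n)$ is tight for $d\le n^{1-\Omega(1)}$, however long the balancer runs.

\paragraph{Fully fair balancers.}
The \RR is cumulatively fair on its self-loops too. For such balancers Theorem~\ref{thm:rotor} gives $\bigo(d\sqrt{\log n})$ on every graph, which~\cite{BKKMU} obtained for expanders. For bounded degree this equals the guarantee of the randomized schemes of~\cite{SS12,Shi18}.

\paragraph{The number of self-loops.}
The conclusion of~\cite{BKKMU} asks how many self-loops are needed. For $1\le d^\circ\le d$ our upper bounds grow only by a factor $\bigo(d/d^\circ)$, so one self-loop is enough when the degree is bounded. Conversely, a discrepancy of $d^2/d^\circ$ can persist forever (Theorem~\ref{thm:lowloops}).

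\paragraph{Technical contributions.}
Let $p_t$ be the distribution of the lazy walk after $t$ steps. As in~\cite{BKKMU}, the problem reduces to bounding $\sum_t\norm{p_{t+1}-p_t}_1$. Our main tool is the inequality
\[
\sum_{t\ge1}t\,\norm{p_{t+1}-p_t}_1^2=\bigo(\log n).
\]
To prove it we follow two monotone quantities: the entropy of $p_t$, and the $\chi^2$-divergence of $p_t$ from $p_{t+1}$. The square of the divergence is at most a constant times the product of its own decrease and the increase in entropy. For the \RR we also use that rounding errors form a flow on the edges, so only differences of $p_{t+1}-p_t$ across edges matter. The main lower bound is a recursive periodic schedule on a path, which gains $d^+$ tokens of height each time the path grows by a constant factor.

\subsection{Related Work}

\paragraph{Diffusive load balancing.}
Friedrich, Gairing and Sauerwald~\cite{FGS10} studied processes whose accumulated rounding error on each edge is bounded. They proved that these stay within $\bigo(1)$ of continuous diffusion on tori of constant dimension, and within $\bigo(\log^{3/2}n)$ on hypercubes. Akbari and Berenbrink~\cite{AB13} transferred these bounds to rotor walks. Theorem~\ref{thm:rotor} contains the hypercube bound as a special case. Randomized rounding is analyzed by Sauerwald and Sun~\cite{SS12} and Shiraga~\cite{Shi18}.

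Discrepancy $\bigo(d)$ is known for more special deterministic algorithms, and we do not improve those results. The algorithm of~\cite{ABS12} reaches it in $\bigo(T)$ steps by simulating the continuous process. The good $s$-balancers of~\cite{BKKMU}, which favor their self-loops, reach it in $\bigo(T+(d/s)\log^2n/\mu)$ steps.

\paragraph{Dimension exchange model.}
When load moves along one matching per step, randomized rounding gives constant discrepancy~\cite{SS12}, and even discrepancy $3$~\cite{BEF25}. These results do not cover deterministic diffusion.

\paragraph{Rotor-router walks.}
Cooper and Spencer~\cite{CS06} showed that on integer lattices, under a parity condition, the rotor-router stays within a constant of the expected random-walk load. Cooper, Doerr, Friedrich and Spencer~\cite{CDFS10} showed that on regular trees the difference can grow like the square root of the time. Theorem~\ref{thm:lowrotor} adapts their argument. For finite chains, Shiraga, Yamauchi, Kijima and Yamashita~\cite{SYKY13} give bounds in terms of the mixing time. Kosowski and Uznański~\cite{KU} obtain polylogarithmic discrepancy, even for cumulated load, once the rotor-router is in a recurrent state and provided that the numbers of tokens and arcs have a polylogarithmic greatest common divisor. We need neither condition.

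\paragraph{Time regularity of random walks.}
Norris, Peres and Zhai~\cite{NPZ15} proved $\sum_v\sup_tp_t(v)=\bigo(\log n)$. For lazy walks on regular graphs, Lemma~\ref{lem:sums} strengthens this by replacing the supremum with the total variation in $t$. Bounding spatial differences of $p_t$ by entropy increments is a known technique, see Benjamini, Duminil-Copin, Kozma and Yadin~\cite{BDKY15}, and Lemma~\ref{lem:entropy} is an instance of it.

Weighted square sums of time derivatives are the subject of Littlewood--Paley--Stein theory~\cite{Stein70,Xu21}. Lai, Li and Li~\cite{LLL26} recently obtained $L^p$ constants of order $1/(p-1)$ for symmetric semigroups, also through estimates by entropy changes. Applied directly with $p=1+1/\log n$, such an $L^p$ inequality gives a polylogarithmic bound on the continuous-time analogue of our sum, with $\log n$ where we have $\sqrt{\log n}$. Lemma~\ref{lem:key} is a discrete-time relative of these estimates, and its proof does not use them.

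\subsection{Model and Notation}

We use the model of~\cite{BKKMU}. The graph $G=(V,E)$ is simple, connected and $d$-regular, with $n\ge3$ nodes. The set $E$ contains both orientations of each edge. Every node $u$ has a set $E_u$ of $d$ outgoing \emph{original edges} and $d^\circ$ \emph{self-loops}, where $1\le d^\circ=\bigo(d)$. Together they form the set $E_u^+$, of size $d^+$. We write $\alpha=d^\circ/d^+$.

The load of $u$ at the start of step $t\ge1$ is $x_t(u)$. In step $t$ the node distributes these tokens over $E_u^+$, placing $f_t(e)$ of them on $e$. The cumulative flow is $F_t(e)=\sum_{\tau\le t}f_\tau(e)$.

The symmetric transition matrix $\PP$ has $\PP(u,v)=1/d^+$ for $(u,v)\in E$, diagonal entries $\alpha$, and zeros elsewhere. Its eigenvalues are $1=\lambda_1>\lambda_2\ge\dots\ge\lambda_n$, and $\mu=1-\max_{i\ge2}|\lambda_i|$. For $d^\circ\ge d$ this equals $1-\lambda_2$. The standard bounds $1-\lambda_2\ge1/(d^+n^2)$ and $1+\lambda_n\ge2\alpha$ give
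\begin{equation}\label{eq:gap}
\log(2/\mu)=\bigo(\log n).
\end{equation}

The \emph{deviation} after $t$ steps is $\norm{x_{t+1}-\PP^tx_1}_\infty$, the distance from continuous diffusion. Let $K\ge1$ bound the initial discrepancy, and put $T=\ceil{\ln(Kn)/\mu}$. For $t\ge T$, every entry of $\PP^tx_1$ is within $\sqrt nK\ee^{-\mu t}\le1$ of the average load. Hence, after any $t\ge T$ steps,
\begin{equation}\label{eq:disc}
\text{discrepancy}\ \le\ 2\cdot\text{deviation}+2.
\end{equation}

\section{Results for Cumulatively Fair Balancers}\label{sec:fair}

We begin with the class to which the main theorem applies.

\begin{definition}[\cite{BKKMU}]\label{def:fair}
A balancer is \emph{cumulatively $\delta$-fair} if, for every step $t$ and node $u$,
\begin{itemize}[nosep]
\item $f_t(e)\ge\floor{x_t(u)/d^+}$ for all $e\in E_u^+$, and
\item $|F_t(e_1)-F_t(e_2)|\le\delta$ for all $e_1,e_2\in E_u$.
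\end{itemize}
\end{definition}

One example, with $\delta=0$, sends exactly $\floor{x_t(u)/d^+}$ tokens to each neighbor. Another, with $\delta=1$, is the \RR, which deals tokens to the edges of $E_u^+$ in a fixed cyclic order, resuming in each step where it stopped.

\begin{theorem}\label{thm:main}
For a cumulatively $\delta$-fair balancer on a $d$-regular graph, the deviation at all times, and the discrepancy after any $t\ge T$ steps, are
\begin{enumerate}[label=(\roman*),itemsep=1pt]
\item $\bigo\big(d\sqrt{\log n}\,(\delta+\sqrt{\log(2/\mu)})\big)$ for $d^+\ge2d$;
\item $\bigo\big(d\log n+\delta d\sqrt{\log n}\big)$ for $d^+\ge2d$;
\item $\bigo\big(\frac{d^+}{d^\circ}\cdot d\sqrt{\log n}\,(\delta+\sqrt{\log(2/\mu)})\big)$ for any $d^+\ge d+1$.
\end{enumerate}
\end{theorem}

The corresponding bounds in~\cite{BKKMU} are $(\delta+1)d$ times $\sqrt{\log n/\mu}$, $\sqrt n$ and $\log n/\mu$. Claims (i) and (ii) are never weaker than their counterparts. Claim (iii) is at least as strong as its counterpart whenever $\mu=\bigo(d^\circ/d)$, which includes all graphs of bounded degree.

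We prove the theorem in the remainder of this section. For a node $w$, let $p_t^w=\PP^t\one_w$ be the distribution of the walk started at $w$, and let $g_t^w=p_{t+1}^w-p_t^w$. We omit $w$ when it is fixed. Since $g_{t+1}=\PP g_t$, the norm $\norm{g_t}_1$ is non-increasing. For $y\in\mathbb R^V$ define the seminorm
\[
\norm{\nabla y}=\sum_{u,v}\PP(u,v)\,|y(u)-y(v)|,
\]
and put
\[
\Psi=\max_w\sum_{t\ge0}\norm{g_t^w}_1,\qquad
\Psi^\nabla=\max_w\sum_{t\ge0}\norm{\nabla g_t^w}.
\]

The first lemma refines the comparison with continuous diffusion in~\cite{BKKMU}, from which we take the idea of a remainder $r_t$ kept at each node. It charges the remainders to $\Psi$ and the errors on edges to $\Psi^\nabla$. The proof is in Appendix~\ref{app:fair}.

\begin{lemma}\label{lem:reduction}
Let $r_1,r_2,\dots$ be real vectors with $\norm{r_t}_\infty\le r$, and let $\sigma_t=(x_t-r_t)/d^+$. Suppose that
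\[
\eta_t(u,v)=F_t(u,v)-F_t(v,u)-\sum_{\tau\le t}\big(\sigma_\tau(u)-\sigma_\tau(v)\big)
\]
satisfies $|\eta_t(u,v)|\le\beta$ for all $t$ and all $(u,v)\in E$. Then the deviation never exceeds
$r\Psi+\beta d+\frac12\beta d^+\Psi^\nabla$.
\end{lemma}

We now turn to the random walk. Self-loops enter through the following inequality, valid for all $y\in\mathbb R^V$, $u\in V$ and $c\in\mathbb R$:
\begin{equation}\label{eq:lazy}
\sum_v\PP(u,v)\,(y(v)-c)^2\ \ge\ \alpha\sum_v\PP(u,v)\,(y(v)-y(u))^2 .
\end{equation}
To see it, draw $v$ from $\PP(u,\cdot)$ and let $Y=y(v)-y(u)$. As $\Pr[Y\ne0]\le1-\alpha$, Cauchy--Schwarz gives $(\mathbb EY)^2\le(1-\alpha)\mathbb EY^2$. So the left side of~\eqref{eq:lazy} is at least $\operatorname{Var}Y\ge\alpha\mathbb EY^2$.

With the convention $0/0=0$, define
\[
D_t=\frac12\sum_{u,v}\PP(u,v)\frac{(p_t(u)-p_t(v))^2}{p_t(u)+p_t(v)},
\qquad L=\frac{\ln n}{\alpha}\ge1 .
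\]
The next lemma holds because the entropy of the walk grows by at least $\alpha D_t$ from time $t$ to time $t+1$; see Appendix~\ref{app:fair}.

\begin{lemma}\label{lem:entropy}
For every starting node, the sum of $D_t$ over any $N$ distinct times is at most $\min\{N,L\}$.
\end{lemma}

The following lemma is the main step.

\begin{lemma}\label{lem:key}
For every starting node and every integer $N\ge1$,
\begin{equation}\label{eq:key}
\sum_{t=1}^Nt\,\norm{g_t}_1^2\le\frac{4\min\{N,L\}}{\alpha}
\qquad\text{and}\qquad
\norm{g_N}_1\le\frac3N\sqrt{\frac{\min\{N,L\}}{\alpha}} .
\end{equation}
\end{lemma}

\begin{proof}
Since $p_{t+1}\ge\alpha p_t$, the vector $g_t$ vanishes wherever $p_{t+1}$ does. We may therefore write $g_t(u)=p_{t+1}(u)h_t(u)$, with $h_t(u)=0$ if $p_{t+1}(u)=0$. Let
\[
\chi_t=\sum_up_{t+1}(u)h_t(u)^2=\langle h_t,g_t\rangle .
\]
Then $\chi_0=1/\alpha-1$, and $\norm{g_t}_1^2\le\chi_t$ by Cauchy--Schwarz.

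We first compute the decrease of $\chi_t$. For $t\ge1$, expanding the square and using $\PP p_t=p_{t+1}$ and $\PP g_{t-1}=g_t$ gives
\[
\sum_{u,v}p_t(u)\PP(u,v)\big(h_t(v)-h_{t-1}(u)\big)^2
=\chi_t-2\langle h_t,g_t\rangle+\chi_{t-1}=\chi_{t-1}-\chi_t .
\]
Apply~\eqref{eq:lazy} at each $u$, with $y=h_t$ and $c=h_{t-1}(u)$, and symmetrize in $u$ and $v$. This yields
\begin{equation}\label{eq:J}
J_t:=\frac12\sum_{u,v}\PP(u,v)\big(p_t(u)+p_t(v)\big)\big(h_t(u)-h_t(v)\big)^2\le\frac{\chi_{t-1}-\chi_t}{\alpha}.
\end{equation}

Next we bound $\chi_t$ itself. Since $g_t=(\PP-\II)p_t$ and $\PP$ is symmetric,
\[
\chi_t=\langle h_t,(\PP-\II)p_t\rangle
=-\frac12\sum_{u,v}\PP(u,v)\big(h_t(u)-h_t(v)\big)\big(p_t(u)-p_t(v)\big).
\]
Cauchy--Schwarz with weights $p_t(u)+p_t(v)$, followed by~\eqref{eq:J}, gives
\begin{equation}\label{eq:diffineq}
\chi_t^2\le D_tJ_t\le\frac{D_t}{\alpha}\,(\chi_{t-1}-\chi_t).
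\end{equation}

Now let $Z=\sum_{t=1}^Nt\chi_t$ and $B=\min\{N,L\}/\alpha$. Note that $\chi_0\le B$. Summation by parts shows
\[
\sum_{t=1}^Nt^2(\chi_{t-1}-\chi_t)\le\sum_{t=0}^{N-1}(2t+1)\chi_t\le B+3Z .
\]
By~\eqref{eq:diffineq}, Cauchy--Schwarz and Lemma~\ref{lem:entropy},
\[
Z^2\le\bigg(\sum_{t=1}^N\frac{D_t}{\alpha}\bigg)\bigg(\sum_{t=1}^Nt^2(\chi_{t-1}-\chi_t)\bigg)\le B(B+3Z).
\]
Hence $Z\le4B$, which proves the first bound. As $\norm{g_t}_1$ is non-increasing, we also have $\frac12N^2\norm{g_N}_1^2\le4B$, which proves the second.
\end{proof}

Summing these estimates over time bounds both quantities in Lemma~\ref{lem:reduction}.

\begin{lemma}\label{lem:sums}
We have $\Psi\le\frac{13}{\alpha}\sqrt{\ln n\cdot\ln(\ee/\mu)}$ and $\Psi^\nabla\le\frac{46}{\alpha}\sqrt{\ln n}$.
\end{lemma}

\begin{proof}
Note that $\sqrt{L/\alpha}=\sqrt{\ln n}/\alpha\ge1$. For $\Psi$, we split the sum at $L$ and at $M=2L/\mu^2$. The term $t=0$ is at most $2$. By the second bound in~\eqref{eq:key},
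\[
\sum_{1\le t\le L}\norm{g_t}_1\le\sum_{1\le t\le L}\frac{3}{\sqrt{\alpha t}}\le6\sqrt{L/\alpha}.
\]
We have $\sum_{L<t\le M}1/t\le1+\ln(M/L)\le2\ln(\ee/\mu)$. So Cauchy--Schwarz and the first bound in~\eqref{eq:key} give
\[
\sum_{L<t\le M}\norm{g_t}_1\le\sqrt{4L/\alpha}\,\sqrt{2\ln(\ee/\mu)}\le3\sqrt{L/\alpha}\,\sqrt{\ln(\ee/\mu)}.
\]
Finally, $g_0$ is orthogonal to the constants, so $\norm{g_t}_1\le\sqrt n\norm{g_t}_2\le2\sqrt n(1-\mu)^t$. Since $\mu M\ge2\ln n/\mu\ge\ln(n/\mu)$, the terms with $t>M$ sum to at most $2\sqrt n\,\ee^{-\mu M}/\mu\le2$. Adding the four parts proves the bound on $\Psi$.

For $\Psi^\nabla$, Cauchy--Schwarz gives $\norm{\nabla p_a}\le2\sqrt{D_a}$. By Lemma~\ref{lem:entropy}, for every node $z$ and every $b\ge1$,
\[
\sum_{a=0}^{b-1}\norm{\nabla p_a^z}\le2\sqrt{b\min\{b,L\}} .
\]
Since $g^w_{b+a}=\PP^ag_b^w=\sum_zg^w_b(z)\,p_a^z$, the triangle inequality and~\eqref{eq:key} give
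\[
\sum_{t=b}^{2b-1}\norm{\nabla g_t^w}\le\norm{g_b^w}_1\cdot2\sqrt{b\min\{b,L\}}\le\frac6{\sqrt\alpha}\min\Big\{\sqrt b,\frac L{\sqrt b}\Big\}.
\]
Over $b=1,2,4,\dots$ the minima form two geometric series, with total at most $2\sqrt L/(1-2^{-1/2})\le7\sqrt L$. The remaining term is $\norm{\nabla g_0^w}\le4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\sigma_t(u)=\frac1d\sum_{e\in E_u}f_t(e)$ and $r_t=x_t-d^+\sigma_t$. Then $\sum_{\tau\le t}\sigma_\tau(u)$ is the average of $F_t$ over $E_u$, so it is within $\delta$ of each $F_t(u,v)$. We may thus take $\beta=2\delta$ in Lemma~\ref{lem:reduction}.

Write $x_t(u)=qd^++\rho$ with $0\le\rho<d^+$. Every edge of $E_u^+$ gets at least $q$ tokens, so $q\le\sigma_t(u)\le q+\rho/d$. Hence $\rho-d^+\rho/d\le r_t(u)\le\rho$, and we may take $r=(d^+)^2/d=\bigo(d)$.

By Lemmas~\ref{lem:reduction} and~\ref{lem:sums}, the deviation is at most
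\[
\frac{13(d^+)^2}{\alpha d}\sqrt{\ln n\cdot\ln(\ee/\mu)}+\frac{48\,\delta d^+}{\alpha}\sqrt{\ln n}.
\]
With~\eqref{eq:disc} this proves (iii). Claim (i) is the case $\alpha\ge1/2$, and (ii) follows from (i) and~\eqref{eq:gap}.
\end{proof}

The sum considered in~\cite{BKKMU} has the maximum over $w$ inside. That version is polylogarithmic too. For $d^\circ\ge d$, using the second bound in~\eqref{eq:key} on the range $L<t\le M$ gives $\sum_t\max_w\norm{g_t^w}_1=\bigo(\sqrt{\log n}\,\log(2/\mu))$.

\section{Results for Fully Fair Balancers}

The spectral gap enters Theorem~\ref{thm:main} only through the remainders. In this section we consider processes that need none.

\begin{definition}
A balancer is \emph{fully $\delta$-fair} if $|F_t(e_1)-F_t(e_2)|\le\delta$ for all $t$, all $u$ and all $e_1,e_2\in E_u^+$. Following~\cite{FGS10}, a process has \emph{error bounded by $\beta$} if, for all $t$ and all $(u,v)\in E$,
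\[
\bigg|\sum_{\tau\le t}\Big(f_\tau(u,v)-f_\tau(v,u)-\frac{x_\tau(u)-x_\tau(v)}{d^+}\Big)\bigg|\le\beta .
\]
\end{definition}

The average of $F_t$ over $E_u^+$ is $\sum_{\tau\le t}x_\tau(u)/d^+$. This gives the following observation, made for rotor walks in~\cite{AB13}.

\begin{observation}
A fully $\delta$-fair balancer has error bounded by $2\delta$. The \RR is fully $1$-fair, for all cyclic orders and initial rotor positions.
\end{observation}

\begin{theorem}\label{thm:rotor}
On a $d$-regular graph, a process with error bounded by $\beta$ has deviation at most $24\beta d^+\sqrt{\ln n}/\alpha$ at all times. In particular, for $d^+\ge2d$ the \RR has discrepancy $\bigo(d\sqrt{\log n})$ after any $t\ge T$ steps.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:reduction} applies with $r_t=0$. By Lemma~\ref{lem:sums} the deviation is at most $\beta d+23\beta d^+\sqrt{\ln n}/\alpha$. For the \RR take $\beta=2$ and use~\eqref{eq:disc}.
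\end{proof}

\section{Lower Bounds}\label{sec:lower}

We give three lower bounds, all proved in Appendix~\ref{app:lower}. The first shows that the logarithm in Theorem~\ref{thm:main}(ii) is necessary, whatever the running time.

\begin{theorem}\label{thm:lowlog}
Let $d$ be a multiple of $4$, let $d^\circ=d$, and let $k\ge1$ and $\ell\ge3\cdot50^{3k}$ be integers. There are a $d$-regular graph with $n=d\ell/2$ nodes, an initial load and a cumulatively $1$-fair balancer whose discrepancy is at least $2dk$ in every step. For the largest admissible $k$ this is $\Omega(d\log(n/d))$.
\end{theorem}

The second concerns few self-loops. Together with Theorem~\ref{thm:main}(iii), it places the worst-case discrepancy for constant $\delta$ and $d^\circ\le d$ between $d^2/d^\circ$ and $\bigo((d^2/d^\circ)\log n)$.

\begin{theorem}\label{thm:lowloops}
Let $G$ be bipartite and $d$-regular, and let $1\le d^\circ\le d$. There are an initial load and a cumulatively $0$-fair balancer whose discrepancy exceeds $d^2/d^\circ$ in every step.
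\end{theorem}

Both constructions use that Definition~\ref{def:fair} lets an edge of $E_u^+$ receive more than $\ceil{x_t(u)/d^+}$ tokens. They give no lower bound for balancers that are also round-fair.

The third result is a lazy version of the tree bound of~\cite{CDFS10}. It concerns the deviation at an early time, and says nothing about the discrepancy after time $T$.

\begin{theorem}\label{thm:lowrotor}
Let $d^\circ=d\ge3$, and let $G$ be $d$-regular with sufficiently large girth $\gamma$. For some initial load and rotor positions, the deviation of the \RR reaches $\Omega(d\sqrt\gamma)$.
\end{theorem}

There are constant-degree expanders of girth $\Omega(\log n)$~\cite{LPS88}. On these graphs the deviation bounds of Theorems~\ref{thm:main}(i) and~\ref{thm:rotor} are therefore tight.

\section{Conclusion}

With at least $d$ self-loops, cumulatively fair balancers reach discrepancy $\bigo(d\log n)$ within the continuous balancing time, and this is optimal for the class. The \RR reaches $\bigo(d\sqrt{\log n})$. Two questions remain open. 1) Is Theorem~\ref{thm:main}(i) tight for spectral gaps between constant and polynomially small? 2) Can the \RR still have discrepancy of order $d\sqrt{\log n}$ long after time $T$?

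\appendix
\section*{APPENDIX}

\section{Omitted Proofs from Section~\ref{sec:fair}}\label{app:fair}

\subsection{Proof of Lemma~\ref{lem:reduction}}
\begin{proof}
Let $\xi_t(u)=\sum_{v:(u,v)\in E}\eta_t(u,v)$, so that $\xi_0=0$ and $\norm{\xi_t}_\infty\le\beta d$. The net flow from $u$ to $v$ in step $t$ is $\sigma_t(u)-\sigma_t(v)+\eta_t(u,v)-\eta_{t-1}(u,v)$. Summing over the neighbors of $u$ gives
\[
x_{t+1}=x_t+d^+(\PP-\II)\sigma_t-\xi_t+\xi_{t-1}=\PP x_t-(\PP-\II)r_t-\xi_t+\xi_{t-1}.
\]
Thus $y_t=x_t+\xi_{t-1}$ satisfies $y_1=x_1$ and $y_{t+1}=\PP y_t-(\PP-\II)(r_t+\xi_{t-1})$. Unrolling the recursion and using the symmetry of $\PP$, we get for every node $w$
\begin{equation}\label{eq:exact}
x_{t+1}(w)-(\PP^tx_1)(w)=-\xi_t(w)-\sum_{a=0}^{t-1}\big\langle g_a^w,\ r_{t-a}+\xi_{t-a-1}\big\rangle .
\end{equation}
The terms with $r_{t-a}$ contribute at most $r\Psi$ in absolute value. Since $\eta_\tau(u,v)=-\eta_\tau(v,u)$, every vector $g$ satisfies
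\[
|\langle g,\xi_\tau\rangle|=\frac12\bigg|\sum_{(u,v)\in E}\eta_\tau(u,v)\big(g(u)-g(v)\big)\bigg|\le\frac{\beta d^+}2\norm{\nabla g}.
\]
So the terms with $\xi_{t-a-1}$ contribute at most $\frac12\beta d^+\Psi^\nabla$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:entropy}}
\begin{proof}
First, $D_t\le\frac12\sum_{u,v}\PP(u,v)(p_t(u)+p_t(v))=1$. It remains to show $\sum_{t\ge0}D_t\le L$.

Let $H_t=-\sum_up_t(u)\ln p_t(u)$, so that $0\le H_t\le\ln n$. From $\ln z\le z-1$ with $z=\sqrt{b/a}$ we get $a\ln(a/b)-a+b\ge(\sqrt a-\sqrt b)^2$ for $a,b>0$. This also holds for $a=0$ and $b\ge0$, with the first term read as $0$. If $\PP(u,v)>0$ and $p_t(u)>0$, then $p_{t+1}(v)>0$. Summing over pairs with $\PP(u,v)>0$,
\begin{align*}
H_{t+1}-H_t&=\sum_{u,v}\PP(u,v)\Big(p_t(u)\ln\frac{p_t(u)}{p_{t+1}(v)}-p_t(u)+p_{t+1}(v)\Big)\\
&\ge\sum_{u,v}\PP(u,v)\Big(\sqrt{p_t(u)}-\sqrt{p_{t+1}(v)}\Big)^2\\
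&\ge\alpha\sum_{u,v}\PP(u,v)\Big(\sqrt{p_t(u)}-\sqrt{p_t(v)}\Big)^2\ \ge\ \alpha D_t .
\end{align*}
The second inequality is~\eqref{eq:lazy} at each node $v$, with $y=\sqrt{p_t}$ and $c=\sqrt{p_{t+1}(v)}$. The third uses $(\sqrt a+\sqrt b)^2\le2(a+b)$. Summing over $t$ completes the proof.
\end{proof}

\section{Omitted Proofs from Section~\ref{sec:lower}}\label{app:lower}

\subsection{Proof of Theorem~\ref{thm:lowlog}}

We first study a game on a path or a cycle. Position $i$ holds $X(i)$ chips. A \emph{move} assigns to each position an integer \emph{rate} $S(i)$ such that
\begin{equation}\label{eq:adm}
2q\le S(i)\le2q+\rho/2,\qquad\text{where }X(i)=8q+\rho,\quad 0\le\rho<8 .
\end{equation}
It then adds $\sum_j(S(j)-S(i))$ to $X(i)$, where $j$ runs over the neighbors of $i$. We use three facts.
\begin{enumerate}[label=(\alph*),itemsep=1pt]
\item Loads $6$ and $7$ allow all of the rates $0,1,2,3$. Every load from $6$ to $15$ allows rate $2$.
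\item Adding $8$ to all loads and $2$ to all rates preserves~\eqref{eq:adm} and the effect of a move.
\item On the path $1,2,\dots$, let $\one_{\le i}$ be the indicator of the positions up to $i$. Constant rates change nothing. Adding $\one_{\le i}$ to the rates moves one chip from $i$ to $i+1$, and subtracting it moves one chip from $i+1$ to $i$.
\end{enumerate}

\begin{lemma}\label{lem:game}
Let $k\ge0$ and $N=50^k$. On the path with $N$ positions there are a configuration $\omega\in\{6,7\}^N$ and a non-empty sequence of at most $N^2$ moves leading from $\omega$ back to $\omega$, such that position $N$ has rate $1$ in every move and position $1$ holds at least $8k+6$ chips at some time.
\end{lemma}

\begin{proof}
For $k=0$, take load $6$ and a single move with rate $1$. Suppose that $\omega$ and its sequence are given for $k$, with $N=50^k$. The new path has $50N$ positions. From left to right it consists of
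\begin{itemize}[nosep]
\item a \emph{core} of $N$ positions with load $6$;
\item a \emph{store} of $9N$ positions with load $7$;
\item two \emph{batteries}, each with $10N$ positions of load $7$ followed by $10N$ positions of load $6$.
\end{itemize}
A \emph{swap} turns adjacent loads $(7,6)$ in a battery into $(6,7)$. Each swap reduces by one the number of pairs in that battery with a $7$ somewhere to the left of a $6$, and a swap is available while this number is positive. So each battery allows $100N^2$ swaps.

In the first two phases below, every move performs one swap in each battery, say at $(i_1,i_1+1)$ and $(i_2,i_2+1)$. The rate vector $R=1+\one_{\le i_1}+\one_{\le i_2}$ does exactly this, and it equals $3$ on the core and the store.

\emph{Phase 1: raise the core to $\omega+8$.} This takes at most $9N$ chips. Fill positions $1,\dots,N$ in this order. Take each chip from the leftmost store position that has load $7$, and carry it leftwards, one position per move. All positions that it passes on the way have load $6$. To move it from $i+1$ to $i$, use the rates $R-\one_{\le i}$. Both before and after this move,
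\begin{equation}\label{eq:inv}
\text{positions up to $i$ have loads in $[6,15]$, and all others have loads in $\{6,7\}$.}
\end{equation}
The former have rate $2$ and the latter have rates in $\{1,2,3\}$, so the move is legal by (a). The phase takes at most $9N\cdot10N=90N^2$ moves.

\emph{Phase 2: recurse.} Run the given sequence on the core with all rates increased by $2$, and use $R$ elsewhere. This is legal by (a) and (b). Positions $N$ and $N+1$ both have rate $3$, so the core evolves as a separate path. Position $1$ reaches at least $8(k+1)+6$, and the core returns to $\omega+8$. The phase takes at most $N^2$ moves. Each battery has now been used at most $91N^2$ times, so swaps were always available.

\emph{Phase 3: restore the core and the store.} Undo the chip movements of Phase~1 within the core and the store, in reverse order. To return a chip from $i$ to $i+1$, use the rates $1+\one_{\le i}$. This is legal by~\eqref{eq:inv} and (a), and takes at most $90N^2$ moves.

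\emph{Phase 4: restore the batteries.} Undo the swaps one at a time in reverse order, with rates of the form $1-\one_{\le i}$. All loads stay in $\{6,7\}$, so this is legal. It takes at most $182N^2$ moves.

The initial configuration is restored after at most $363N^2\le(50N)^2$ moves, and the last position has rate $1$ throughout.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lowlog}]
Let $N=50^k$, and let $\tau\le N^2$ be the length of the sequence in Lemma~\ref{lem:game}. A \emph{block} consists of two copies of the path, joined by an edge between their first positions. Both copies repeat the sequence forever, in step with each other.

Place $\tau$ disjoint blocks on a cycle of length $\ell$, and start them $0,1,\dots,\tau-1$ moves into the sequence. They occupy at most $2N^3<\ell$ positions. Every other position has load $6$ and rate $1$. Any edge of the cycle that is not inside a copy of the path has equal rates at its ends, so the copies do not interact. Hence at every time some position holds at least $8k+6$ chips and another holds $6$.

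We now turn this schedule into a balancer. Let $d=4m$, so that $d^+=8m$. Replace each position by a class of $2m$ nodes, and join consecutive classes completely. The graph is $d$-regular and has $d\ell/2$ nodes. Split each class into two halves. Call an edge \emph{straight} if it joins two first halves or two second halves, and \emph{crossed} otherwise.

Each node of class $i$ holds $mX(i)$ tokens and sends $\floor{S(i)/2}$ over every original edge. If $S(i)$ is odd, all nodes of the class send one more token over all their straight edges or over all their crossed edges. The class alternates between these two choices, so the cumulative flows on the original edges of a node differ by at most $1$.

A node of class $i$ sends $mS(i)$ tokens to each adjacent class $j$, and receives $mS(j)$ from it. So the loads follow the game. In the notation of~\eqref{eq:adm}, we have $\floor{mX(i)/d^+}=q\le\floor{S(i)/2}$. The node keeps $m(X(i)-2S(i))\ge4mq=d^\circ q$ tokens, enough to put $q$ on each self-loop. The balancer is therefore cumulatively $1$-fair, and its discrepancy is always at least $8km=2dk$.
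\end{proof}

\subsection{Proof of Theorem~\ref{thm:lowloops}}
\begin{proof}
Let $k=\ceil{d/d^\circ}$, so that $kd^\circ<d^+$. Give $kd^++d$ tokens to each node on one side, and $kd^\circ$ to each node on the other. A heavy node puts $k+1$ tokens on each original edge and $k$ on each self-loop. A light node keeps all its tokens. The value of $\floor{x/d^+}$ is $k$ for heavy nodes and $0$ for light ones, so Definition~\ref{def:fair} holds with $\delta=0$.

After the step, a heavy node has $kd^\circ$ tokens and a light node has $kd^\circ+(k+1)d=kd^++d$. The two sides have exchanged roles, and the discrepancy stays $(k+1)d>d^2/d^\circ$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lowrotor}}
\begin{proof}
Fix a node $w$, let $B_j$ be the ball of radius $j$ around it, and let $t=\floor{(\gamma-2)/4}$. Then $B_{2t}$ induces a tree, which we root at $w$. For $u\in B_t\setminus\{w\}$, let $\pi(u)$ be the parent of $u$, and set the rotor so that the first token of $u$ goes to $\pi(u)$.

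We first show, by the residue-forcing idea of~\cite{CDFS10}, that the values $x_\tau(u)\bmod 2d$ for $u\in B_t$ and $1\le\tau\le t$ can be prescribed arbitrarily. Let $W=2d\PP$, an integer matrix. For $j<2t$, the values of $Wy$ on $B_j$ depend only on the values of $y$ on $B_{j+1}$, and they can be given any residues. Indeed, process the nodes $u\in B_j$ by increasing depth and adjust $y$ at one child of $u$. This changes $(Wy)(u)$ by the same amount, and otherwise affects only deeper nodes. By iteration, for $\tau\le t$ the vector $W^{\tau-1}y$ takes any given residues on $B_t$ for some non-negative integer vector $y$.

Now add $(2d)^{\tau-1}y$ to the initial load. Before step $\tau$ the extra tokens make full turns of every rotor, so for $s\le\tau$ the load $x_s$ grows by $(2d)^{\tau-s}W^{s-1}y$. This sets the residues at time $\tau$ and leaves earlier ones unchanged. The claim follows by induction on $\tau$.

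We may therefore arrange that $\sum_{s\le\tau}x_s(u)\equiv\epsilon_\tau(u)\pmod{2d}$ for all $u\in B_t$ and $1\le\tau\le t$, for any values $\epsilon_\tau(u)\in\{0,1\}$. We take $\epsilon_\tau(w)=0$ for all $\tau$, and $\epsilon_t=0$. For $u\in B_t$ and $(u,v)\in E$ we then have
\[
F_\tau(u,v)-\frac1{2d}\sum_{s\le\tau}x_s(u)=\epsilon_\tau(u)\Big(\one[v=\pi(u)]-\frac1{2d}\Big).
\]
Substitute this into~\eqref{eq:exact} with all remainders zero. Here $\xi_t(w)=0$, $\xi_0=0$, and $g_a=g_a^w$ is supported on $B_{a+1}$. We obtain
\[
x_{t+1}(w)-(\PP^tx_1)(w)=\sum_{a=0}^{t-2}\ \sum_{u\in B_t\setminus\{w\}}\epsilon_{t-1-a}(u)\,\big(g_a(\pi(u))-g_{a+1}(u)\big).
\]
Choose $\epsilon$ to select either all positive or all negative terms, whichever gives the larger absolute value. Every node of $B_{t-1}$ has at least $d-1$ children, so the deviation is at least
\begin{equation}\label{eq:rrlow}
\frac12\sum_{a=0}^{t-2}\big((d-1)\norm{g_a}_1-\norm{g_{a+1}}_1\big)\ge\frac{d-2}2\sum_{a=0}^{t-2}\norm{g_a}_1 .
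\end{equation}

It remains to bound the last sum from below. Let $Y_a$ be the distance of the walk from $w$ after $a\le t$ steps. Its drift is $\nu=(d-2)/(2d)\ge1/6$ away from $w$, and $\nu+1/d$ at $w$. Its increments have conditional variance at most $1$. On the $d$-regular tree, the expected time that the lazy walk spends at its starting node is $2(d-1)/(d-2)\le4$. Hence $\mathbb E|Y_a-\nu a|\le\sqrt a+4/d\le3\sqrt t$.

Let $j=\ceil{144\sqrt t}$ and $a+j\le t$. By Markov's inequality, the event that the distance is at least $\nu(a+j/2)$ has probability at most $1/4$ at time $a$, and at least $3/4$ at time $a+j$. Thus $\sum_{i=a}^{a+j-1}\norm{g_i}_1\ge\norm{p_{a+j}-p_a}_1\ge1$. The sum in~\eqref{eq:rrlow} is therefore at least $\floor{(t-1)/j}=\Omega(\sqrt\gamma)$.
\end{proof}

\end{document}
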